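\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rbf}{\mathbf{r}}
\newcommand{\sbf}{\mathbf{s}}
\newcommand{\cbf}{\mathbf{c}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator*{\argmax}{argmax}

\title{Oblivious Estimates and Black-Box Reductions\\ in Mechanism Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of \citet{DHKN} that, for the welfare objective, exactly Bayesian incentive compatible mechanism design reduces to Bayesian algorithm design, even when type spaces are multi-dimensional and continuous. The reduction must solve a matching problem whose edge weights are expectations that can only be sampled. We show that such an expectation can be estimated with an additive error whose distribution does not depend on the input. An agent's report then has no influence on the distribution of the errors, so an ordinary maximum weight matching on the estimates is exactly incentive compatible. The proof needs no Bernoulli doubling, entropy regularization, convex duality, online learning, or martingale concentration.
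\end{abstract}

\section{Introduction}

We give a simple proof of the main theorem of \citet{DHKN}: \emph{black-box access to any allocation algorithm suffices to build an exactly Bayesian incentive compatible mechanism with almost the same expected welfare.} Types may be multi-dimensional and continuous. The expected running time is polynomial in the number of agents, the inverse of the welfare loss, and the covering numbers of the type spaces. Theorem~\ref{thm:main} is the precise statement.

Reductions of this kind began with \citet{HL} for single-dimensional agents. \citet{BH} and \citet{HKM} extended them to multi-dimensional agents. The reduction of \citet{HKM} computes a maximum weight matching for each agent, with edge weights that are expected values for the algorithm's outcome. It is incentive compatible if the weights are known exactly, but a black box provides only samples. Substituting sample averages breaks incentive compatibility, because an agent's report affects the distribution of the sampling error as well as the weights.

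\citet{DHKN} overcome this obstacle by replacing the matching algorithm. They build an exact sampler for exponential weights on top of the Bernoulli doubling algorithm of \citet{NP}. They use the sampler in an online primal-dual algorithm, after \citet{AD}, for an entropy regularized many-to-one matching. The analysis combines a regret bound, martingale concentration, and a separate procedure that estimates the optimum. We know of no other proof of the theorem. The extension to revenue by \citet{COVZ} reuses this machinery. The factories of \citet{NPS} and \citet{PN} also sample matchings exactly, but their input coins give the marginal probabilities of the edges, not their weights.

\paragraph{Oblivious Estimates.}
We keep the maximum weight matching and replace the sample average. From samples with mean $\mu\in[0,1]$ it is easy to flip a coin with bias $e^{\mu-1}$. Flip this coin at each tick of a Poisson clock. The time $T$ of the first heads is exponential with rate $e^{\mu-1}$, so
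\[
1-\ln T \;=\; \mu+G,
\]
where $G$ has the standard Gumbel distribution \emph{whatever the input distribution is}. Centering and averaging independent copies makes the error small, and its distribution still does not depend on the input.

Both ingredients are known. The coin is the Poisson construction used in exact simulation of diffusions \citep{BPR}, and it is also an elementary building block in \citet{DHKN}. The clock is the idea of \citet{Huber}, who uses it to estimate a mean with a \emph{relative} error whose distribution does not depend on the mean. Running his clock on the exponentiated coin and taking the logarithm makes the error additive, which is what quasi-linear incentives require.

\paragraph{Black-box Reductions in Mechanism Design.}
It is standard that adding report-independent terms to the welfare objective preserves incentive compatibility \citep{Groves}. For example, \citet{CCKMV} add noise to exactly known welfare in order to obtain privacy. Random perturbations also underlie the learning algorithm of \citet{KV} and the reduction for packing problems of \citet{DR}. Our observation is that the sampling error itself can be made into such a perturbation.

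The remaining steps follow earlier work. The replica-surrogate construction, and the idea of bounding its welfare by matching nearby types, are due to \citet{HKM}. The payment rule is the implicit one used by \citet{DHKN}. We prove everything that we need about them.

\paragraph{Organization.}
Section~\ref{sec:basics} collects three facts from elementary probability. Section~\ref{sec:estimate} gives the estimator, and Section~\ref{sec:matching} applies it to matching. Section~\ref{sec:reduction} proves the main theorem, and Section~\ref{sec:payments} computes the payments.

\section{Basics of Coins and Clocks}
\label{sec:basics}

Like \citet{DHKN}, we compute with real numbers and bound running times in expectation. Arithmetic, comparisons, $\exp$, $\ln$, and uniform draws from $[0,1]$ have unit cost. (Appendix~\ref{app:bits}, which the proof does not use, shows that fair bits and finite precision suffice.) All sets and maps are assumed measurable.

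\begin{enumerate}
\item \emph{Exponentiation.} Let $\D$ be a distribution on $[0,1]$ with mean $\mu$. Draw $K$ from the Poisson distribution with mean $1$, draw $Z_1,\dots,Z_K\sim\D$, and flip $K$ coins with these biases. Report heads if all $K$ coins are heads. This happens with probability
\[
\sum_{a\ge0}\frac{e^{-1}}{a!}\,\mu^a=e^{\mu-1}.
\]
We call this the \emph{exponentiated coin}. A flip uses one sample from $\D$ in expectation.

\item \emph{Thinning.} Flip an independent coin with bias $q>0$ at each arrival of a rate-$1$ Poisson process, and let $T$ be the time of the first heads. Then
\[
\Pr[T>x]=\sum_{a\ge0}\frac{e^{-x}x^a}{a!}(1-q)^a=e^{-qx},
\]
so $qT$ is exponential with rate $1$.

\item \emph{Logarithm.} If $X$ is exponential with rate $1$, then $-\ln X$ has the standard Gumbel distribution. Its mean is Euler's constant $\gamma$ and its variance is $\pi^2/6<2$.
\end{enumerate}

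\section{Oblivious Estimates from Samples}
\label{sec:estimate}

Call an estimator of the mean \emph{oblivious} if its additive error has the same distribution for every input distribution on $[0,1]$.

\begin{algorithm}[ht]
\caption{Oblivious Estimator (with parameter $N$)}
\label{alg:estimate}
\begin{algorithmic}[1]
\State \textbf{input} sample access to a distribution $\D$ on $[0,1]$.
\For{$\ell=1,\dots,N$}
\State Set $T_\ell=0$.
\Repeat
\State Add a fresh rate-$1$ exponential variable to $T_\ell$, and flip the exponentiated coin.
\Until{the coin is heads.}
\EndFor
\State Output $1-\gamma-\frac1N\sum_\ell\ln T_\ell$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:estimate}
If $\D$ has mean $\mu$, then Algorithm~\ref{alg:estimate} outputs $\mu+\xi$, where the distribution of $\xi$ depends only on $N$, $\E[\xi]=0$, and $\E[\xi^2]\le2/N$. It uses $O(N)$ samples and operations in expectation.
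\end{theorem}

\begin{proof}
By Facts 1 and 2, the variables $X_\ell=e^{\mu-1}T_\ell$ are independent rate-$1$ exponentials. Since $1-\ln T_\ell=\mu-\ln X_\ell$, the error is
\[
\xi=\frac1N\sum_{\ell=1}^N(-\ln X_\ell-\gamma).
\]
Its distribution depends only on $N$, and Fact 3 gives its moments. Each $T_\ell$ takes $e^{1-\mu}\le e$ flips in expectation. Given the past, each flip takes one sample in expectation.
\end{proof}

\section{The Matching Problem}
\label{sec:matching}

Consider a complete bipartite graph with $m$ rows and $m$ columns. For each edge $(i,j)$ we have sample access to a distribution $\D_{i,j}$ on $[0,1]$, whose unknown mean $w_{i,j}$ is the weight of the edge. Perfect matchings are permutations $\tau$ of $[m]=\{1,\dots,m\}$, and $\OPT=\max_\tau\sum_i w_{i,\tau(i)}$.

\begin{algorithm}[ht]
\caption{Matching on Oblivious Estimates (with parameter $\epsilon\in(0,1)$)}
\label{alg:matching}
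\begin{algorithmic}[1]
\State \textbf{input} sample access to $\D_{i,j}$ for $i,j\in[m]$.
\State Run Algorithm~\ref{alg:estimate} with $N=\lceil 2m/\epsilon^2\rceil$ independently on each $\D_{i,j}$ to obtain $\hat w_{i,j}$.
\State Output a perfect matching $\sigma$ that maximizes $\sum_i\hat w_{i,\sigma(i)}$.
\end{algorithmic}
\end{algorithm}

The algorithm gives each row its favorite column at random prices whose distribution the row cannot influence.

\begin{theorem}
\label{thm:matching}
Algorithm~\ref{alg:matching} has the following properties.
\begin{enumerate}
\item[(a)] For each row $i$ there is a random price vector $\cbf=(c_1,\dots,c_m)$ with $\min_j c_j=0$ such that
\[
\sigma(i)\in\argmax_j\,(w_{i,j}-c_j).
\]
The distribution of $\cbf$ does not depend on $\D_{i,1},\dots,\D_{i,m}$.
\item[(b)] $\E\big[\sum_i w_{i,\sigma(i)}\big]\ge\OPT-\epsilon m$.
\item[(c)] It uses $O(m^3/\epsilon^2)$ samples and operations in expectation.
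\end{enumerate}
\end{theorem}

\begin{proof}
Write $\hat w_{i,j}=w_{i,j}+\xi_{i,j}$. By Theorem~\ref{thm:estimate}, the errors $\xi_{i,j}$ are i.i.d.\ with a distribution that does not depend on the input.

(a) The best matching that assigns column $j$ to row $i$ has estimated weight $w_{i,j}+b_j$, where
\[
b_j=\xi_{i,j}+\max_{\tau:\,\tau(i)=j}\ \sum_{h\ne i}\big(w_{h,\tau(h)}+\xi_{h,\tau(h)}\big).
\]
So $\sigma(i)$ maximizes $w_{i,j}+b_j$. Take $c_j=(\max_{j'}b_{j'})-b_j$. This vector is a function of the errors and the weights outside row $i$ alone.

(b) Fix a matching $\tau$ of weight $\OPT$. The estimated weight of $\sigma$ is at least that of $\tau$, so
\[
\sum_i w_{i,\sigma(i)}\ \ge\ \OPT+\sum_i\xi_{i,\tau(i)}-\sum_i\max_j\xi_{i,j}.
\]
Now $\E[\xi_{i,\tau(i)}]=0$, and $\E[\max_j\xi_{i,j}]\le\big(\sum_j\E[\xi_{i,j}^2]\big)^{1/2}\le\sqrt{2m/N}\le\epsilon$.

(c) The estimates cost $O(m^2N)$. The Hungarian method finds a maximum weight perfect matching in $O(m^3)$ operations.
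\end{proof}

The prices appear only in the analysis. The algorithm never computes them.

\section{A Bayesian Incentive Compatible Reduction}
\label{sec:reduction}

\subsection{Basics of Bayesian Mechanism Design}

There are $n$ agents. Agent $k$ has a private type $t^k\in\T^k$, drawn independently from a prior $F^k$, and has value $v(t^k,o)\in[0,1]$ for outcome $o$. The outcome space is arbitrary. Agents maximize expected value minus expected payment. We may sample the priors, evaluate $v$, and call a possibly randomized algorithm $\A$ that maps type profiles to outcomes. Let $\val^k(\A)=\E[v(t^k,\A(t^1,\dots,t^n))]$.

A mechanism maps reported types to an outcome and payments. Suppose that all agents but one report truthfully, and take expectations over their types and the mechanism's randomness. The mechanism is \emph{Bayesian incentive compatible} (BIC) if a truthful report always maximizes the remaining agent's utility, whatever her type. It is \emph{interim individually rational} if this maximum is always non-negative.

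The distance between two types of an agent is $\sup_o|v(t,o)-v(t',o)|$, which is at most $1$. Fix $\epsilon\in(0,1/2]$, and let $C$ be such that each $\T^k$ can be partitioned into at most $C$ \emph{cells} of diameter at most $\epsilon$. The mechanism needs to know $C$ but not the cells.

A space has \emph{doubling dimension} at most $\Delta$ if each of its subsets can be partitioned into at most $2^\Delta$ parts of at most half that subset's diameter. If every $\T^k$ has this property, then $\lceil\log_2(1/\epsilon)\rceil$ rounds of splitting show that we may take
\begin{equation}
\label{eq:doubling}
C=(2/\epsilon)^\Delta\le\epsilon^{-2\Delta}.
\end{equation}

\subsection{Surrogate Selection}

Fix an agent $k$ and drop her superscript. The value of type $t$ for having type $s$ submitted to $\A$ on her behalf is
\[
w(t,s)=\E\big[v\big(t,\A(s,\mathbf t^{-k})\big)\big],
\]
where the other types $\mathbf t^{-k}$ are drawn from their priors. Fresh draws from those priors and one call to $\A$ give a sample in $[0,1]$ with mean $w(t,s)$. The following is the rule of \citet{HKM}, with Algorithm~\ref{alg:matching} as its matching algorithm.

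\begin{definition}[Surrogate selection]
\label{def:selection}
Given a market size $m$ and a report $t$:
\begin{enumerate}
\item Choose $I\in[m]$ uniformly. Set $r_I=t$, and draw the other \emph{replicas} $r_i$, $i\neq I$, independently from $F$.
\item Draw \emph{surrogates} $s_1,\dots,s_m$ independently from $F$.
\item Run Algorithm~\ref{alg:matching} with the weights $w_{i,j}=w(r_i,s_j)$ to obtain $\sigma$.
\item Output $s_J$, where $J=\sigma(I)$.
\end{enumerate}
\end{definition}

Write $\E_t$ for expectation when the report is $t$. Let $\cbf$ be the price vector of row $I$ from Theorem~\ref{thm:matching}(a), and define $p(t)=\E_t[c_J]$. Some price is zero, so $w(t,s_J)-c_J\ge0$ when the report is $t$. Hence $p(t)\in[0,1]$.

\begin{lemma}[Incentives]
\label{lem:ic}
The joint distribution of $(\sbf,\cbf)$ does not depend on the report. For all types $t$ and $t'$,
\[
\E_t[w(t,s_J)]-p(t)\;=\;\E\Big[\max_j\big(w(t,s_j)-c_j\big)\Big]\;\ge\;\E_{t'}[w(t,s_J)]-p(t'),
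\]
and the left-hand side is non-negative.
\end{lemma}

\begin{proof}
Condition on $I$, the other replicas, and $\sbf$, all of which are drawn without reference to the report. The report then affects only the distributions in row $I$, so Theorem~\ref{thm:matching}(a) gives the first claim. Under any report, $w(t,s_J)-c_J\le\max_j(w(t,s_j)-c_j)$, with equality under the report $t$. The maximum is non-negative because some price is zero. Take expectations.
\end{proof}

\begin{lemma}[Stationarity]
\label{lem:stationary}
If the report $t$ is drawn from $F$, then $s_J$ has distribution $F$, and
\[
\E[w(t,s_J)]=\frac1m\,\E\Big[\sum_i w(r_i,s_{\sigma(i)})\Big].
\]
\end{lemma}

\begin{proof}
Whatever the value of $I$, the $2m$ replicas and surrogates are i.i.d.\ from $F$, and Step 3 does not use $I$. So $I$ is uniform and independent of $(\rbf,\sbf,\sigma)$, which gives the identity. Since $\sigma$ is a permutation, $J=\sigma(I)$ is uniform and independent of $\sbf$. Hence $s_J\sim F$.
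\end{proof}

\subsection{Welfare Loss}

\begin{lemma}
\label{lem:welfare}
If $m\ge C/(2\epsilon^2)$ and the report $t$ is drawn from $F$, then $\E[w(t,s_J)]\ge\val^k(\A)-3\epsilon$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stationary} and Theorem~\ref{thm:matching}(b), it suffices to show that
\begin{equation}
\label{eq:ideal}
\E[\OPT]\ge m\,\big(\val^k(\A)-2\epsilon\big).
\end{equation}
Match as many replicas as possible to surrogates in the same cell, and match the remaining $L$ replicas arbitrarily. A pair $(r,s)$ in one cell has $w(r,s)\ge w(s,s)-\epsilon$, and every pair has $w(r,s)\ge w(s,s)-1$. Therefore
\[
\OPT\ge\sum_j w(s_j,s_j)-\epsilon m-L .
\]
Each $w(s_j,s_j)$ has expectation $\val^k(\A)$, so it remains to show that $\E[L]\le\epsilon m$.

Suppose cell $a$ has probability $q_a$ and contains $R_a$ replicas and $S_a$ surrogates. These two counts are independent binomials with parameters $(m,q_a)$, so $\E[(R_a-S_a)^2]\le2mq_a$. Two applications of the Cauchy--Schwarz inequality give
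\[
\E[L]=\frac12\sum_a\E|R_a-S_a|\le\frac12\sum_a\sqrt{2mq_a}\le\sqrt{mC/2}\le\epsilon m.\qedhere
\]
\end{proof}

\subsection{The End-to-End Reduction}

The mechanism sets $m=\lceil C/(2\epsilon^2)\rceil$ and selects a surrogate for each agent by Definition~\ref{def:selection}, with independent randomness for different agents. It returns the outcome of $\A$ on the selected surrogates and charges the payments of Section~\ref{sec:payments}.

\begin{theorem}[BIC black-box reduction]
\label{thm:main}
For every algorithm $\A$:
\begin{enumerate}
\item The mechanism is exactly BIC and interim individually rational.
\item The expected value of each agent $k$ is at least $\val^k(\A)-3\epsilon$.
\item On every profile of reports, the mechanism makes $O(nC^3/\epsilon^8)$ calls to $\A$ and $O(n^2C^3/\epsilon^8)$ other operations in expectation.
\end{enumerate}
If the type spaces have doubling dimension at most $\Delta$, the expected running time is polynomial in $n$, $1/\epsilon$, and $1/\epsilon^\Delta$. For constant $\Delta$ it is polynomial in $n$ and $1/\epsilon$.
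\end{theorem}

\begin{proof}
Fix agent $k$ and let the others report truthfully. Each agent's selection uses only her own report and fresh randomness. By Lemma~\ref{lem:stationary}, the other agents' selected surrogates are thus independent draws from their priors, and they are independent of agent $k$'s selection.

So if agent $k$ has type $t$ and reports $t'$, her expected value is $\E_{t'}[w(t,s_J)]$. Her expected payment is $p(t')$ by Lemma~\ref{lem:payment} below. Now Lemma~\ref{lem:ic} gives (1), and Lemma~\ref{lem:welfare} gives (2).

Including payments, Algorithm~\ref{alg:matching} runs twice per agent. Each of its samples costs one call to $\A$, one evaluation of $v$, and $n-1$ draws from the priors. Theorem~\ref{thm:matching}(c) then gives (3), and \eqref{eq:doubling} gives the final statements.
\end{proof}

\begin{remark}
\citet[Section 5.7]{DHKN} use the smaller market size $m=\lceil1/(2\epsilon^{\Delta+1})\rceil$ for $\Delta\ge2$, and quote \eqref{eq:ideal} at that size from \citet{HKM}. Apart from \eqref{eq:ideal}, our argument holds for every $m$. The same quotation therefore gives the same loss of $3\epsilon$ at their market size, with $O(nm^3/\epsilon^2)$ calls to $\A$. We take a larger $m$ only so that \eqref{eq:ideal} can be proved in a few lines.
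\end{remark}

\section{Payment Computation}
\label{sec:payments}

It remains to charge an agent who reports $t$ an amount with expectation $p(t)$. We use the implicit payments of \citet[Section 6]{DHKN}, which go back to \citet{APTT}.

Surrogate selection uses the report only through the function $v(t,\cdot)$. It can therefore be run on the scaled report $\lambda t$, defined for $\lambda\in[0,1]$ by $v(\lambda t,o)=\lambda v(t,o)$, and Lemma~\ref{lem:ic} applies to such reports as well. Draw $\lambda$ uniformly from $[0,1]$, and run surrogate selection afresh on $\lambda t$. Let $o'$ be the outcome of $\A$ on the resulting surrogate and fresh draws from the other priors. If $o$ is the outcome of the mechanism, the agent pays
\[
v(t,o)-v(t,o').
\]
As in \citet{DHKN}, the realized payment lies in $[-1,1]$ and never exceeds the reported value for the outcome.

\begin{lemma}
\label{lem:payment}
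If the other agents report truthfully, the expected payment for the report $t$ is $p(t)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stationary} applied to the other agents, $\E[v(t,o)]=\E_t[w(t,s_J)]$.

Let $(\sbf,\cbf)$ be the surrogates and prices of the second run. They are independent of $\lambda$ by Lemma~\ref{lem:ic}. The function $U(x)=\max_j\,(x\,w(t,s_j)-c_j)$ is continuous and piecewise linear, with $U(0)=0$. Except at finitely many $x$, every maximizing index $j$ satisfies $w(t,s_j)=U'(x)$. The second run selects a maximizing index at $x=\lambda$, so
\[
\E[v(t,o')]=\E\Big[\int_0^1U'(x)\,dx\Big]=\E[U(1)]=\E_t[w(t,s_J)]-p(t),
\]
where the last step is Lemma~\ref{lem:ic}. Subtracting proves the claim.
\end{proof}

\section{Summary and Future Directions}

Exact incentive compatibility can tolerate sampling error, provided that no agent can affect the distribution of the error. With an oblivious estimator, the maximum weight matching of \citet{HKM} already proves the reduction of \citet{DHKN}. Their fast sampler for exponential weights is of independent interest, and we neither use nor reprove it.

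The running time remains exponential in the dimension, and \citet{GLT} show that a general black-box reduction cannot be polynomial in it. We leave two questions. Do oblivious estimates also shorten the revenue-preserving transformation of \citet{COVZ}? Can the number of calls to $\A$ be made polynomial in the worst case, and not only in expectation?

\begin{thebibliography}{99}

\bibitem[Agrawal and Devanur(2015)]{AD}
S.~Agrawal and N.~R. Devanur.
Fast algorithms for online stochastic convex programming.
In \emph{SODA}, 2015.

\bibitem[Archer et~al.(2004)]{APTT}
A.~Archer, C.~Papadimitriou, K.~Talwar, and \'E.~Tardos.
An approximate truthful mechanism for combinatorial auctions with single parameter agents.
\emph{Internet Mathematics}, 1(2):129--150, 2004.

\bibitem[Bei and Huang(2011)]{BH}
X.~Bei and Z.~Huang.
Bayesian incentive compatibility via fractional assignments.
In \emph{SODA}, 2011.

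\bibitem[Beier and V\"ocking(2006)]{BV}
R.~Beier and B.~V\"ocking.
Typical properties of winners and losers in discrete optimization.
\emph{SIAM Journal on Computing}, 35(4), 2006.

\bibitem[Beskos et~al.(2006)]{BPR}
A.~Beskos, O.~Papaspiliopoulos, and G.~O. Roberts.
Retrospective exact simulation of diffusion sample paths with applications.
\emph{Bernoulli}, 12(6), 2006.

\bibitem[Cai et~al.(2021)]{COVZ}
Y.~Cai, A.~Oikonomou, G.~Velegkas, and M.~Zhao.
An efficient $\varepsilon$-BIC to BIC transformation and its application to black-box reduction in revenue maximization.
In \emph{SODA}, 2021. arXiv:1911.10172.

\bibitem[Chen et~al.(2013)]{CCKMV}
Y.~Chen, S.~Chong, I.~A. Kash, T.~Moran, and S.~Vadhan.
Truthful mechanisms for agents that value privacy.
In \emph{EC}, 2013. arXiv:1111.5472.

\bibitem[Dughmi et~al.(2021)]{DHKN}
S.~Dughmi, J.~Hartline, R.~D. Kleinberg, and R.~Niazadeh.
Bernoulli factories and black-box reductions in mechanism design.
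\emph{Journal of the ACM}, 68(2), 2021. Preliminary version in \emph{STOC}, 2017. arXiv:1703.04143.

\bibitem[Dughmi and Roughgarden(2010)]{DR}
S.~Dughmi and T.~Roughgarden.
Black-box randomized reductions in algorithmic mechanism design.
In \emph{FOCS}, 2010.

\bibitem[Gergatsouli et~al.(2019)]{GLT}
E.~Gergatsouli, B.~Lucier, and C.~Tzamos.
The complexity of black-box mechanism design with priors.
In \emph{EC}, 2019.

\bibitem[Groves(1973)]{Groves}
T.~Groves.
Incentives in teams.
\emph{Econometrica}, 41(4):617--631, 1973.

\bibitem[Hartline et~al.(2015)]{HKM}
J.~D. Hartline, R.~Kleinberg, and A.~Malekian.
Bayesian incentive compatibility via matchings.
\emph{Games and Economic Behavior}, 92:401--429, 2015. Preliminary version in \emph{SODA}, 2011.

\bibitem[Hartline and Lucier(2010)]{HL}
J.~D. Hartline and B.~Lucier.
Bayesian algorithmic mechanism design.
In \emph{STOC}, 2010.

\bibitem[Huber(2013)]{Huber}
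M.~Huber.
An unbiased estimate for the mean of a $\{0,1\}$ random variable with relative error distribution independent of the mean.
arXiv:1309.5413, 2013.

\bibitem[Kalai and Vempala(2005)]{KV}
A.~Kalai and S.~Vempala.
Efficient algorithms for online decision problems.
\emph{Journal of Computer and System Sciences}, 71(3):291--307, 2005.

\bibitem[Mulmuley et~al.(1987)]{MVV}
K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani.
Matching is as easy as matrix inversion.
\emph{Combinatorica}, 7(1):105--113, 1987.

\bibitem[Nacu and Peres(2005)]{NP}
\c{S}.~Nacu and Y.~Peres.
Fast simulation of new coins from old.
\emph{Annals of Applied Probability}, 15(1A):93--115, 2005.

\bibitem[Niazadeh et~al.(2023)]{NPS}
R.~Niazadeh, R.~Paes~Leme, and J.~Schneider.
Combinatorial Bernoulli factories.
\emph{Bernoulli}, 29(2), 2023. arXiv:2011.03865.

\bibitem[Paes~Leme and Niazadeh(2026)]{PN}
R.~Paes~Leme and R.~Niazadeh.
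Combinatorial Bernoulli factories with polynomially many coins.
arXiv:2611.17223, 2026.

\end{thebibliography}

\appendix

\section{Finite Precision}
\label{app:bits}

This appendix shows that the reduction does not rely on exact real arithmetic. It uses the isolation argument of \citet{MVV} with adaptive precision, as in \citet{BV}.

\begin{proposition}
Suppose every sample is a rational number of at most $\beta$ bits. Then the output distribution of Algorithm~\ref{alg:matching} can be sampled exactly from fair bits, with an expected number of bit operations polynomial in $m$, $N$, and $\beta$.
\end{proposition}

\begin{proof}
Assume $m\ge2$, since otherwise there is only one matching. A Poisson variable or a coin of rational bias is sampled in the usual way, by revealing a uniform variable bit by bit and comparing it with the cumulative probabilities.

The coin flips in Algorithm~\ref{alg:estimate} do not depend on the exponential variables, so perform all the flips first. Let $R$ be the total number of exponential variables that they call for. Represent these as $-\ln u_1,\dots,-\ln u_R$, with uniform variables $u_a$ whose bits are revealed on demand, and let
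\[
B=\max_a\,\log_2\frac1{\min(u_a,1-u_a)}.
\]
The count $R$ is a sum of $m^2N$ geometric variables with mean at most $e$. The variable $B$ is a maximum of $R$ independent variables with exponential tails. So each fixed moment of $R$ and $B$ is polynomial in $m$ and $N$.

At stage $d=1,2,\dots$, approximate every $\hat w_{i,j}$ to within $2^{-d}$, omitting the constant $1-\gamma$ common to all edges. Find the best and second-best matchings for the approximate weights. The second-best is found by forbidding each edge of the best in turn. Stop if their weights differ by more than $2m2^{-d}$, since the best one then also maximizes the exact estimated weight. Every $u_a$ and every $T_\ell$ is at least $2^{-B}$, so stage $d$ costs a polynomial in $m$, $d$, $R$, and $B$.

Let $g$ be the gap between the two best matchings under $\hat w$. Stage $d$ succeeds whenever $g>4m2^{-d}$. If $g\le x$, then for some edge, the best matching containing it exceeds the best matching avoiding it by an amount in $[0,x]$. Given the other estimates, this confines the estimate of that edge to an interval of length $x$. The Gumbel density is at most $1$, so each estimate has density at most $N$. Hence $\Pr[g\le x]\le m^2Nx$, and stage $d+1$ is reached with probability at most $4m^3N2^{-d}$. Bounding the expected cost of each stage by the Cauchy--Schwarz inequality and summing over $d$ completes the proof.
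\end{proof}

The payments also need only finite precision. The variable $\lambda$ is used only to flip coins with bias $\lambda Z$, where $Z$ is a sampled value. Such a coin is the conjunction of a $Z$-coin and a $\lambda$-coin, and the latter is a bit-by-bit comparison of $\lambda$ with a fresh uniform variable. The payment itself is a difference of two values.

\end{document}
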